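\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\vep}{\varepsilon}
\newcommand{\etot}{e^{\mathrm{(tot)}}}
\newcommand{\mono}{e^{\mathrm{(mono)}}}
\newcommand{\inter}{e^{\mathrm{(inter)}}}
\newcommand{\dd}{\,\mathrm d}

\title{Relaxation of incommensurate bilayers by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
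\maketitle

\begin{abstract}
Phonons in an incommensurate bilayer are defined relative to a relaxed configuration. The main theorem of Hott, Watson and Luskin \cite{HWL} provides this configuration as a stable local minimizer of an atomistic energy density, close to the minimizer of the Cauchy-Born energy. We give a short, self-contained proof. We view the Cauchy-Born energy as the atomistic energy with lattice constant $h=0$, minimize over a ball in $H^3$, and exclude the boundary of the ball by an integration by parts. The error estimate comes from differentiating in $h$. We also observe that the stability assumption of \cite{HWL}, as printed, cannot be satisfied, because finite differences do not control arbitrarily high frequencies. For this reason we allow a frequency cutoff $K\le\infty$. The case $K=\infty$ is the original statement, while for a suitable finite $K$ the assumption holds in every stable crystal. One argument covers both cases. Finally, for a stable crystal and no cutoff, we show that the error bound persists for constrained minimizers in the finite difference norm.
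\end{abstract}

\tableofcontents

\section{Introduction}

Lattice vibrations are small oscillations about an equilibrium, so a theory of phonons has to begin by producing one. When two crystalline layers are stacked at a twist, the equilibrium is in general aperiodic. In the spirit of the hull functions of Aubry and Le Daeron \cite{AL}, Cazeaux, Luskin and Massatt \cite{CLM} describe it by a pair $u=(u_1,u_2)$ of moir\'e-periodic displacement fields, sampled at the atomic sites. The energy per unit area, see \cite{HWL23}, has the form
\[
\etot_h(u)\,=\,\mono_h(u)+\inter(u)\,.
\]
The first term depends on difference quotients, of step $h$, along the bonds of each layer. The atomistic model corresponds to $h>0$ and its Cauchy-Born approximation to $h=0$. Two questions arise.
\begin{enumerate}
\item Does $\etot_h$ have a stable local minimizer if the layers are weakly coupled?
\item How far is this minimizer from that of $\etot_0$?
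\end{enumerate}
They are the subject of the main theorem of Hott, Watson and Luskin \cite[Theorem 4.5]{HWL} and of its continuum counterpart \cite[Theorem 4.4]{HWL}. The discussion of phonons in Sections 5 and 6 of that paper takes the minimizer as an input, and we do not revisit it.

The proof in \cite{HWL}, the only one known to us, has two stages. The first follows \cite{CLM} and solves the Cauchy-Born problem by a quantitative inverse function theorem. It needs elliptic regularity and Lipschitz bounds for the Hessian as a map $W^{3,2}\to W^{1,2}$, which cost five derivatives of the potential. The second stage follows Ortner and Theil \cite{OT}. It introduces quasi-interpolants and an atomistic stress tensor, imports their consistency estimate, and applies the inverse function theorem again in other spaces. Related perturbation arguments for single crystals are found in \cite{EM,BS}. Recently, Lan, Hott, Calder and Watson \cite{LHCW} proved convergence of minimizers for two commensurate harmonic chains in one dimension.

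In this work we treat all $h\geq0$ at once and invert no operator. After fixing notation in Section \ref{sec-notation} and bounding the variations in Section \ref{sec-bounds}, we show in Section \ref{sec-relax} that, for a suitable small $r$,
\[
\|\nabla^3u\|_2=r\quad\Longrightarrow\quad \delta\etot_h(u)[\Delta^2u]>0\,.
\]
A minimizer over the ball $\|\nabla^3u\|_2\le r$ must then lie in its interior, which gives existence and regularity together. The modelling error is bounded by the derivative of $h\mapsto\delta\mono_h(u)[v]$. We use three derivatives of the monolayer potential and two of the interlayer potential. The only external tools are the Poincar\'e, Sobolev and Rellich theorems on the torus.

Combining a Galerkin scheme with a sign condition on a sphere is a classical device, see Lions \cite{Lions} and, for a sphere in a stronger norm, Kato \cite{Kato}. Writing finite differences as averages over bonds is the idea behind the localization formula of \cite{OT}. The convexity estimate in Lemma \ref{lem-convex} is essentially \cite[Proposition 4.2]{HWL}, and we include its proof.

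\paragraph{The stability assumption} In \cite[Assumption 4]{HWL}, the atomistic monolayer Hessian is required to dominate $\|\nabla v\|_2^2$ for all periodic $v$. This never happens, since that Hessian is bounded on $L^2$ (Proposition \ref{prop-cutoff}). Read literally, the two theorems are thus vacuously true. Our proof makes no use of this fact. We impose the inequality on frequencies $|G|\le K/h$ and relax within those frequencies, where $K\in(0,\infty]$ is arbitrary. Taking $K=\infty$ gives the statements of \cite{HWL}, as we check in Section \ref{sec-compare}. Taking $K$ finite gives statements that apply to every stable crystal, and for $h=0$ there is no cutoff in either case. Section \ref{sec-cutoff} explains what remains true for $h>0$ when the cutoff is removed.

\section{Preliminaries and notation}\label{sec-notation}

\subsection{Lattices}

Throughout, $j\in\{1,2\}$. As in \cite[Section 4]{HWL}, each layer has one atom per cell and displacements take values in $\R^2$. Let $A_1,A_2$ and $A_1-A_2$ be invertible $2\times2$ matrices, and set
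\begin{gather*}
\cR_j:=A_j\Z^2,\qquad A_\cM:=(A_1^{-1}-A_2^{-1})^{-1},\qquad \cR_\cM:=A_\cM\Z^2,\qquad\Gamma_\cM:=A_\cM[0,1]^2,\\
Q_j:=A_{3-j}A_j^{-1},\qquad D_j:=I-Q_j,\qquad L:=\|A_\cM\|,\qquad d:=\max_j\|D_j\|\,.
\end{gather*}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\max_j\{\|A_j\|,\|A_j^{-1}\|\}$. In particular, $C$ is independent of the twist angle. From the definitions, $D_jA_\cM=(-1)^jA_{3-j}$. Since $Q_j$ commutes with $D_j$, and $d\lesssim1$, it follows that
\begin{equation}\label{eq-geometry}
D_j\cR_\cM=\cR_{3-j},\qquad A_\cM^{-1}Q_jA_\cM=A_j^{-1}A_{3-j},\qquad 1\lesssim dL\lesssim L\,.
\end{equation}

\emph{Periodic} means $\cR_\cM$-periodic, so that frequencies $G$ range over $2\pi A_\cM^{-T}\Z^2$. We denote by $\fint$ the average over $\Gamma_\cM$, and take the norms $\|\cdot\|_p$ with respect to this average. Pulling back to the unit torus by $A_\cM$, the Poincar\'e and Sobolev inequalities give, for periodic $f$ of mean zero,
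\begin{equation}\label{eq-sobolev}
\|f\|_2\le\|f\|_4\lesssim L\|\nabla f\|_2\,,\qquad \|f\|_\infty\lesssim L^2\|\nabla^2f\|_2\,.
\end{equation}

\subsection{Mechanical energy}

\paragraph{Monolayer energy} For $R\in\R^2$ and $h\in\R$, let $\partial_R:=R\cdot\nabla$ and
\begin{equation}\label{eq-bond}
\partial^h_Rv(x):=\int_0^1\partial_Rv(x+shR)\dd s\,,\qquad\text{so that}\qquad\|\partial_R^hv\|_p\le|R|\,\|\nabla v\|_p\,.
\end{equation}
This equals $h^{-1}(v(x+hR)-v(x))$ for $h\ne0$, and $\partial_Rv(x)$ for $h=0$. Given site potentials $V_j$, into which we absorb the cell areas, define
\[
\mono_h(u):=\sum_j\fint V_j(\partial^hu_j)\,,\qquad \partial^hu_j:=(\partial^h_Ru_j)_{R\in\cR_j\setminus\{0\}}\,.
\]

\paragraph{Interlayer coupling} Fix origins $\gamma_j\in\R^2$. For $R\in\cR_{3-j}$, let
\[
b_j(x)_R:=R-D_jx+\gamma_{3-j}-\gamma_j\,,\qquad (I_jv)(x)_R:=v_{3-j}(R+Q_jx+\gamma_{3-j})-v_j(x+\gamma_j)\,.
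\]
Let $W_j$ be a potential on $(\R^2)^{\cR_{3-j}}$ that is invariant under translations of the index $R$, and define
\[
\inter(u):=\sum_j\fint W_j(b_j+I_ju)\,,\qquad \etot_h:=\mono_h+\inter\,.
\]
For periodic $v$ and $R_\cM\in\cR_\cM$, the shift $x\to x+R_\cM$ merely relabels the entries of $b_j$ and $I_jv$, by $R\to R-D_jR_\cM$. Hence the integrand of $\inter$ is periodic, and so are its variations.

The functionals $\etot_1$ and $\etot_0$ are the atomistic and Cauchy-Born energy densities of \cite{HWL}. Incommensurability is needed to identify them as thermodynamic limits, but plays no role below.

\subsection{Assumptions and function spaces}

Subscripts denote partial derivatives with respect to the entries of a stencil, as in $V_{j,RS}$. The potentials and the derivatives listed below are understood to be continuous under entrywise convergence. Freezing all but finitely many entries and using dominated convergence, we may then apply the chain rule term by term, as is done throughout \cite{HWL}.

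\begin{assumption}[Decay]\label{ass-decay}
For some $\kappa\in(0,1]$, the quantities
\begin{align*}
m_j(R_1,\dots,R_\ell)&:=|R_1|\cdots|R_\ell|\sup\big\{|V_{j,R_1\dots R_\ell}(a)|:\ |a_R|\le\kappa|R|\ \ \forall R\big\},\\
n_j(R_1,\dots,R_\ell)&:=\sup\big\{|W_{j,R_1\dots R_\ell}(b_j(x)+a)|:\ x\in\Gamma_\cM,\ |a_R|\le\kappa\ \ \forall R\big\}
\end{align*}
have finite sums $M_\ell:=\sum m_j$ for $\ell=1,2,3$ and $\mu_\ell:=\sum n_j$ for $\ell=1,2$. The sums run over $j$ and $R_1,\dots,R_\ell$.
\end{assumption}

We write $\mu:=\mu_2$ and take $\mu>0$, as otherwise there is nothing to relax.

\begin{assumption}[Decay for the error estimate]\label{ass-error}
We have
\[
N:=\sum_{\ell=2}^3\ \sum_{j,R_1,\dots,R_\ell}m_j(R_1,\dots,R_\ell)\,(|R_1|+\dots+|R_\ell|)^2<\infty\,.
\]
\end{assumption}

Let $X_0$ be the space of periodic pairs $v=(v_1,v_2)$ of class $H^1$ and mean zero. Given $K\in(0,\infty]$ and $h>0$, let $X_h\subseteq X_0$ consist of the pairs whose frequencies satisfy $h|G|\le K$. If $K=\infty$, then $X_h=X_0$.

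\begin{assumption}[Stability of the layers]\label{ass-stab}
There are $\nu>0$ and $K\in(0,\infty]$ such that, for all $h>0$,
\begin{equation}\label{eq-stab}
\delta^2\mono_h(0)[v,v]\,\ge\,\nu\|\nabla v\|_2^2\qquad\forall v\in X_h\,.
\end{equation}
\end{assumption}

Letting $h\to0$ for a fixed trigonometric polynomial $v$ shows that \eqref{eq-stab} also holds for $h=0$. We work in the convex set
\[
\cU:=\{u\in X_0:\ \|u\|_\infty<\kappa/2,\ \|\nabla u\|_\infty<\kappa_0\}\,,\qquad\kappa_0:=\min\Big\{\kappa,\frac{\nu}{4M_3}\Big\}\,,
\]
which is open in the $W^{1,\infty}$ topology. For $u\in\cU$, all stencils lie in the sets of Assumption \ref{ass-decay}.

\section{Bounds on the energy functionals}\label{sec-bounds}

\begin{lemma}\label{lem-bounds}
For $u\in\cU$, $h\in\R$ and $\sum_n1/p_n=1$, we have
\begin{align}
|\delta^\ell\mono_h(u)[v^1,\dots,v^\ell]|&\le M_\ell\prod_{n}\|\nabla v^n\|_{p_n}&&(\ell=1,2,3),\label{eq-mono-bd}\\
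|\delta^\ell\inter(u)[v^1,\dots,v^\ell]|&\lesssim\mu_\ell\prod_n\|v^n\|_2&&(\ell=1,2).\label{eq-inter-bd}
\end{align}
\end{lemma}

\begin{proof}
The first variation in question is the sum over $j,R_1,\dots,R_\ell$ of the terms
\[
\fint V_{j,R_1\dots R_\ell}(\partial^hu_j)[\partial^h_{R_1}v_j^1,\dots,\partial^h_{R_\ell}v_j^\ell]\,.
\]
So \eqref{eq-mono-bd} follows from H\"older's inequality and \eqref{eq-bond}. The same argument gives \eqref{eq-inter-bd} once we know that
\begin{equation}\label{eq-cover}
\|(I_jv)_R\|_2\lesssim\|v\|_2\,.
\end{equation}
By the second identity in \eqref{eq-geometry}, any translate of $Q_j\Gamma_\cM$ is covered by a bounded number of moir\'e cells. A change of variables then yields \eqref{eq-cover}.
\end{proof}

In particular, $\delta\etot_h(u)$ is a bounded functional on $X_0$, and it depends continuously on $u\in\cU$ in the $H^1$ norm. This justifies all limits taken below.

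\begin{lemma}\label{lem-inter}
For trigonometric polynomials $u\in\cU$ and $\phi\in X_0$, we have
\[
|\delta\inter(u)[\Delta\phi]|\,\lesssim\,\mu\,(d+\|\nabla u\|_\infty)\|\nabla\phi\|_2\,.
\]
\end{lemma}

\begin{proof}
Let $\be_1,\be_2$ be the standard basis. Define pairs $w^1,w^2$ by $w_k^i:=\sum_l(A_k^{-1})_{il}\,\partial_{\be_l}\phi_k$, so that $\Delta\phi_k=\sum_i\partial_{A_k\be_i}w^i_k$ for $k=1,2$. Since $Q_jA_j=A_{3-j}$, we get
\[
I_j\Delta\phi=\sum_i\partial_{A_j\be_i}(I_jw^i)\,.
\]
Fix $z=A_j\be_i$ and $w=w^i$. The function $\sum_RW_{j,R}(b_j+I_ju)\cdot(I_jw)_R$ is periodic, so its derivative along $z$ has mean zero. That is,
\[
\fint\sum_RW_{j,R}\cdot\partial_z(I_jw)_R=-\fint\sum_{R,S}W_{j,RS}\big[(I_jw)_R,\ \partial_z(b_j+I_ju)_S\big]\,,
\]
with the derivatives of $W_j$ evaluated at $b_j+I_ju$. Here $|\partial_z(b_j+I_ju)_S|\lesssim d+\|\nabla u\|_\infty$, and $\|(I_jw)_R\|_2\lesssim\|\nabla\phi\|_2$ by \eqref{eq-cover}. It remains to sum over $i$ and $j$.
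\end{proof}

\section{Stacking-based relaxation}\label{sec-relax}

In this section, Assumptions \ref{ass-decay} and \ref{ass-stab} are in force, $h\ge0$, and the coupling is weak in the sense that
\begin{equation}\label{eq-small}
L^3d\,\mu\,\le\,\vep\,\nu\kappa_0\,.
\end{equation}
We set
\[
r:=C_0\,\frac{d\mu}{\nu}\,,\qquad B:=\{u\in X_0:\ \|\nabla^3u\|_2\le r\}\,.
\]
The constants $C_0$ and $\vep$ depend only on $\max_j\{\|A_j\|,\|A_j^{-1}\|\}$. We fix $C_0$ in the proof of Lemma \ref{lem-key} and choose $\vep$ small afterwards; the constants in $\lesssim$ depend on neither. By \eqref{eq-geometry}, \eqref{eq-sobolev} and \eqref{eq-small}, we have for $u\in B$
\begin{equation}\label{eq-ball}
\begin{gathered}
\|\nabla^2u\|_4\lesssim Lr,\qquad\|\nabla u\|_\infty\lesssim L^2r,\qquad\|u\|_\infty\lesssim L^3r,\\
L^2r\lesssim L^3r\le C_0\vep\kappa_0,\qquad L^2\mu\lesssim\vep\nu\,.
\end{gathered}
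\end{equation}
Thus $B\subset\cU$ for small $\vep$.

\subsection{Relaxation in both models}

\begin{lemma}[Convexity]\label{lem-convex}
For $u\in\cU$ and $v\in X_h$, we have
\[
\delta^2\mono_h(u)[v,v]\ge\tfrac34\nu\|\nabla v\|_2^2\,,\qquad\delta^2\etot_h(u)[v,v]\ge\tfrac12\nu\|\nabla v\|_2^2\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-mono-bd} with $\ell=3$, moving the base point from $0$ to $u$ changes the left side of \eqref{eq-stab} by at most $M_3\kappa_0\|\nabla v\|_2^2\le\frac\nu4\|\nabla v\|_2^2$. Moreover, $|\delta^2\inter(u)[v,v]|\lesssim\mu L^2\|\nabla v\|_2^2\lesssim\vep\nu\|\nabla v\|_2^2$.
\end{proof}

\begin{lemma}[Integration by parts]\label{lem-key}
For trigonometric polynomials $u\in B$ and $\phi\in X_0$, we have
\[
\big|\delta\etot_h(u)[\Delta\phi]-\delta^2\mono_h(u)[\Delta u,\phi]\big|\,\le\,\tfrac14\nu r\,\|\nabla\phi\|_2\,.
\]
\end{lemma}

\begin{proof}
Derivatives commute with $\partial_R^h$. Moving $\Delta$ onto $V_{j,R}(\partial^hu_j)$ and applying the chain rule gives
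\[
\delta\mono_h(u)[\Delta\phi]=\delta^2\mono_h(u)[\Delta u,\phi]+\sum_{i=1}^2\delta^3\mono_h(u)[\partial_{\be_i}u,\partial_{\be_i}u,\phi]\,.
\]
We bound the last sum by \eqref{eq-mono-bd} with exponents $(4,4,2)$, and the interlayer term by Lemma \ref{lem-inter}. By \eqref{eq-ball}, the left side of the claim is
\[
\lesssim\,(M_3L^2r^2+\mu d+\mu L^2r)\|\nabla\phi\|_2\,\lesssim\,(C_0\vep+C_0^{-1}+\vep)\,\nu r\|\nabla\phi\|_2\,.
\]
Choose $C_0$ large and then $\vep$ small.
\end{proof}

\begin{theorem}[Existence and stability]\label{thm-exist}
Suppose that Assumptions \ref{ass-decay} and \ref{ass-stab} and condition \eqref{eq-small} hold. For every $h\ge0$ there is $u^h\in X_h$ with $\|\nabla^3u^h\|_2\le r$ such that
\[
\delta\etot_h(u^h)[v]=0\,,\qquad\delta^2\etot_h(u^h)[v,v]\ge\tfrac12\nu\|\nabla v\|_2^2\qquad\forall v\in X_h\,.
\]
It is the unique minimizer, and the unique critical point, of $\etot_h$ in $\cU\cap X_h$. Against arbitrary test functions it satisfies
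\begin{equation}\label{eq-residual}
|\delta\etot_h(u^h)[v]|\,\le\,2M_2\,r\,(h/K)^2\|\nabla v\|_2\qquad\forall v\in X_0\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_n\subseteq X_h$ be the finite-dimensional subspace with frequencies $|G|\le n$, and let $u$ minimize $\etot_h$ on the compact set $B\cap Y_n$. Note that $\|\nabla^3u\|_2=\|\nabla\Delta u\|_2$ by Parseval's identity.

Suppose that $\|\nabla^3u\|_2=r$. Lemma \ref{lem-key} with $\phi=\Delta u$ and Lemma \ref{lem-convex} give
\[
\delta\etot_h(u)[\Delta^2u]\,\ge\,\tfrac34\nu r^2-\tfrac14\nu r^2\,>\,0\,.
\]
Thus $u-t\Delta^2u$ has lower energy than $u$ for small $t>0$. It also lies in $B\cap Y_n$, because its Fourier coefficients are those of $u$ multiplied by $1-t|G|^4\in[0,1]$. This is a contradiction. Hence $u$ is an interior minimizer, and $\delta\etot_h(u)$ vanishes on $Y_n$.

As $H^3$ embeds compactly into $C^1$, a subsequence of these minimizers converges in $C^1$ to some $u^h\in B\cap X_h$ as $n\to\infty$. Then $\delta\etot_h(u^h)$ vanishes on every $Y_n$, and hence on $X_h$. Stability, minimality and uniqueness follow from Lemma \ref{lem-convex}, since $\cU\cap X_h$ is convex.

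If $h=0$ or $K=\infty$, this already proves \eqref{eq-residual}. Otherwise $u^h$ is a trigonometric polynomial, and by density we may assume that $v$ is one too. Write $v=v'+\Delta\phi$, where $v'\in X_h$ and $\phi$ has frequencies $|G|>K/h$. Then $\|\nabla\phi\|_2\le(h/K)^2\|\nabla v\|_2$. By Lemma \ref{lem-key} and \eqref{eq-mono-bd},
\[
|\delta\etot_h(u^h)[v]|=|\delta\etot_h(u^h)[\Delta\phi]|\le(M_2+\nu/4)\,r\|\nabla\phi\|_2\,.
\]
Finally, $\nu\le M_2$ by \eqref{eq-stab} and \eqref{eq-mono-bd}.
\end{proof}

\subsection{Modelling error}

Following \cite{OT}, we call $V_j$ \emph{point symmetric} if $V_j((-a_{-R})_R)=V_j(a)$ for all $a$.

\begin{theorem}[Atomistic and Cauchy-Born minimizers]\label{thm-error}
In the setting of Theorem \ref{thm-exist}, suppose that Assumption \ref{ass-error} holds as well. Then, for all $h>0$,
\begin{equation}\label{eq-error}
\|\nabla u^h-\nabla u^0\|_2\,\lesssim\,\frac r\nu\Big(NLh+M_2\frac{h^2}{K^2}\Big)\,.
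\end{equation}
If $V_1$ and $V_2$ are point symmetric, then $NLh$ may be replaced by $Nh^2$.
\end{theorem}

\begin{proof}
For trigonometric polynomials $u\in B$ and $v\in X_0$, consider $g(h):=\delta\mono_h(u)[v]$ as a function of $h\in\R$. Insert \eqref{eq-bond} for $\partial^h_Rv_j$ and translate $x$ to obtain
\[
g(h)=\sum_{j,R}\int_0^1\!\dd t\fint V_{j,R}(a)\cdot\partial_Rv_j\,,\qquad a_S(x):=\int_0^1\partial_Su_j\big(x+h(sS-tR)\big)\dd s\,.
\]
Only the stencil $a$ depends on $h$, and
\[
\Big\|\frac{\mathrm d^n a_S}{\mathrm dh^n}\Big\|_p\le|S|\,(|R|+|S|)^n\|\nabla^{n+1}u\|_p\,.
\]
The chain rule, H\"older's inequality and \eqref{eq-ball} therefore give
\begin{align*}
|g'|&\lesssim N\|\nabla^2u\|_2\|\nabla v\|_2\lesssim NLr\|\nabla v\|_2\,,\\
|g''|&\lesssim N\big(\|\nabla^3u\|_2+\|\nabla^2u\|_4^2\big)\|\nabla v\|_2\lesssim Nr\|\nabla v\|_2\,.
\end{align*}
In the point symmetric case, $\partial_R^{-h}=-\partial^h_{-R}$ shows that $g$ is even, so $g'(0)=0$. We conclude that
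\begin{equation}\label{eq-consistent}
\big|\delta\etot_h(u)[v]-\delta\etot_0(u)[v]\big|=|g(h)-g(0)|\lesssim NLh\,r\|\nabla v\|_2\,,
\end{equation}
with $Nh^2$ in place of $NLh$ under point symmetry. By density, \eqref{eq-consistent} holds for all $u\in B$ and $v\in X_0$.

Now let $w:=u^h-u^0$. Since $\delta\etot_0(u^0)=0$ on $X_0$, Lemma \ref{lem-convex} for $\etot_0$ yields
\[
\tfrac12\nu\|\nabla w\|_2^2\,\le\,\delta\etot_0(u^h)[w]\,=\,\big(\delta\etot_0-\delta\etot_h\big)(u^h)[w]+\delta\etot_h(u^h)[w]\,.
\]
The two terms on the right are bounded by \eqref{eq-consistent} and \eqref{eq-residual}.
\end{proof}

\subsection{Comparison with the original statements}\label{sec-compare}

We check that the case $K=\infty$ contains \cite[Theorems 4.4 and 4.5]{HWL}. The proofs there absorb the Poincar\'e, Sobolev and elliptic regularity constants of the moir\'e cell. Accordingly, in this subsection constants may depend on $A_1,A_2,\nu$ and $\kappa$.

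\paragraph{Scaling} In \cite[Theorem 4.5]{HWL}, a displacement $U$ on $\Gamma_\cM$ is dilated to $u=a_0^{-1}U(a_0\,\cdot)$ on $\Gamma_\cM/a_0$. The monolayer energy density of $u$ is $\mono_{a_0}(U)$. The interlayer term is carried along by the dilation, so that Cauchy-Born critical points are preserved. The problem posed there is thus ours with $h=a_0$, and $a_0\|\nabla u\|_{L^2(\Gamma_\cM/a_0)}=\|\nabla U\|_{L^2(\Gamma_\cM)}$.

\paragraph{Hypotheses} After decreasing $\kappa$, Assumptions 2 and 3 of \cite{HWL} imply our Assumptions \ref{ass-decay} and \ref{ass-error}. In the notation of that paper,
\[
M_\ell\le CM_\ell^{\mathrm{(mono)}},\qquad\mu\le CM_2^{\mathrm{(inter)}},\qquad N\le C\big(M_{2,2}^{\mathrm{(mono,at)}}+M_{3,2}^{\mathrm{(mono,at)}}\big)\,.
\]
Assumption 4 of \cite{HWL}, which is used with one constant on all dilated cells, is our Assumption \ref{ass-stab} with $K=\infty$. The two smallness conditions common to both theorems imply $\mu\le C\delta^{\mathrm{(CB)}}$ and $d\mu M_3\le C\delta^{\mathrm{(CB)}}$, where $\delta^{\mathrm{(CB)}}$ is the threshold to be chosen. For small $\delta^{\mathrm{(CB)}}$ these give \eqref{eq-small}.

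\paragraph{Conclusions} Theorem \ref{thm-exist} with $h=0$ gives the stable Cauchy-Born minimizer of \cite[Theorem 4.4]{HWL}, with $\|u^0\|_{W^{3,2}}\le Cd\mu$. With $h=a_0$ it gives the stable atomistic local minimizer of \cite[Theorem 4.5]{HWL}, and \eqref{eq-error} becomes
\[
\|\nabla u^{a_0}-\nabla u^0\|_{L^2(\Gamma_\cM)}\,\le\,C\,a_0\,\frac{d\mu}\nu\,N\,.
\]
This implies the estimate stated there. The additional smallness condition on $a_0$ in that theorem is not needed. The proof in \cite{HWL} ends with one more power of $a_0$ than the statement, by way of an estimate from \cite{OT}, where point symmetry is assumed. Theorem \ref{thm-error} gives that rate under the same symmetry.

\begin{remark}
For two copies of one lattice twisted by a small angle $\theta$, we have $d\sim\theta$ and $L\sim\theta^{-1}$. Condition \eqref{eq-small} then asks that $\mu$ be a small multiple of $\theta^2$. For $h=1$ and point symmetric potentials, the strain is $O(\theta)$ and the error in Theorem \ref{thm-error} is $O(\theta^3)$.
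\end{remark}

\section{The frequency cutoff}\label{sec-cutoff}

We close by determining when Assumption \ref{ass-stab} holds. This section is not used in the proofs above.

\subsection{Admissible cutoffs}

Introduce the dynamical matrix and its long-wave limit,
\[
H_j(k):=\sum_{R,S}V_{j,RS}(0)(e^{-ik\cdot R}-1)(e^{ik\cdot S}-1)\,,\qquad H_j^0(k):=\sum_{R,S}V_{j,RS}(0)(k\cdot R)(k\cdot S)\,.
\]

\begin{proposition}\label{prop-cutoff}
Suppose that Assumption \ref{ass-decay} holds.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Let $h>0$, $\|u\|_\infty<\kappa/2$ and $\|\nabla u\|_\infty<\kappa$. Neither $\delta^2\mono_h(u)[v,v]$ nor $\delta^2\etot_h(u)[v,v]$ dominates a positive multiple of $\|\nabla v\|_2^2$ on all of $X_0$.
\item If the Legendre-Hadamard condition $H_j^0(k)\ge2\nu|k|^2$ holds for $j=1,2$ and all $k$, then Assumption \ref{ass-stab} holds for some finite $K$.
\end{enumerate}
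\end{proposition}

\begin{proof}
(1) We have $\|\partial_R^hv\|_2\le2\|v\|_2/h$ and $|R|\gtrsim1$. As in Lemma \ref{lem-bounds}, both forms are then $\lesssim(M_2h^{-2}+\mu)\|v\|_2^2$. Take $v=(\cos(G\cdot x)\be_1,0)$ and let $|G|\to\infty$.

(2) By Parseval's identity, $\delta^2\mono_h(0)$ acts on the frequency $G$ in layer $j$ as the matrix $h^{-2}H_j(hG)$. Dominated convergence gives $H_j(k)=H_j^0(k)+o(|k|^2)$ as $k\to0$. So $H_j(k)\ge\nu|k|^2$ for $|k|\le K$ if $K$ is small.
\end{proof}

Part (1) shows that the atomistic \emph{conclusion} of \cite[Theorem 4.5]{HWL} also fails on the whole space, for every admissible potential. Any version with satisfiable hypotheses must therefore restrict the frequencies or weaken the norm. Section \ref{sec-relax} does the former, and we now do the latter.

\subsection{Minimizers without a cutoff}

Assume the usual lattice stability condition, compare \cite{OT} and \cite[Assumption 5]{HWL},
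\begin{equation}\label{eq-phonon}
H_j(k)\,\ge\,\nu\sum_{i=1}^2|e^{ik\cdot A_j\be_i}-1|^2\qquad\forall k\in\R^2,\ j=1,2\,.
\end{equation}
It gives $\delta^2\mono_h(0)[v,v]\ge\nu|v|_h^2$ on all of $X_0$, where $|v|_h^2:=\sum_{i,j}\|\partial^h_{A_j\be_i}v_j\|_2^2$. Fix $K:=\pi/\max_j\|A_j\|$. Since $|e^{is}-1|\ge2|s|/\pi$ for $|s|\le\pi$, we have $\|\nabla v\|_2\lesssim|v|_h$ on $X_h$. So Assumption \ref{ass-stab} holds with this $K$, after decreasing $\nu$ by a fixed factor.

\begin{proposition}
Assume in addition Assumptions \ref{ass-decay} and \ref{ass-error}. There is $c>0$ such that the following holds under \eqref{eq-small} with $\vep$ small enough. For $0<h\le1$, the energy $\etot_h$ attains its minimum on
\[
\cK:=\{u\in X_0:\ \|u\|_\infty+\|\nabla u\|_\infty\le c\kappa_0\}\,,
\]
and every minimizer satisfies $|u-u^0|_h\le Ch$, with $C$ independent of $h$.
\end{proposition}

\begin{proof}
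For $c<1/2$ and small $\vep$, we have $B\subset\cK\subset\cU$. The set $\cK$ is compact in the uniform norm, and for $h>0$ the energy is continuous in that norm. So a minimizer $u$ exists.

Telescoping along a lattice path gives $\|\partial_R^hv_j\|_2\lesssim|R|\,|v|_h$. Splitting the frequencies at $K/h$ gives $\|v\|_2\lesssim L|v|_h+h\|\nabla v\|_2$. With these two bounds, the proof of Lemma \ref{lem-convex} shows for small $c$ and $\vep$ that
\[
\delta^2\etot_h(\tilde u)[v,v]\,\ge\,\tfrac14\nu|v|_h^2-Ch^2\|\nabla v\|_2^2\qquad\forall\tilde u\in\cK,\ v\in X_0\,.
\]
Take $v:=u-u^h$, so that $\|\nabla v\|_2\le1$. Taylor's formula at $u^h$ and \eqref{eq-residual} yield
\[
0\,\ge\,\etot_h(u)-\etot_h(u^h)\,\ge\,\tfrac18\nu|v|_h^2-Ch^2\,.
\]
Finally, $|u^h-u^0|_h\lesssim\|\nabla u^h-\nabla u^0\|_2\le Ch$ by Theorem \ref{thm-error}.
\end{proof}

Such a minimizer may touch the boundary of $\cK$. We do not claim that, under \eqref{eq-phonon}, the untruncated Euler-Lagrange equation has an exact solution near $u^0$; we only have the bound \eqref{eq-residual}. Solving it exactly is a small divisor problem, of the kind treated by KAM theory for Frenkel-Kontorova models \cite{SL,HY}.

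\end{document}
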